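\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\mS}{\mathbb S}
\newcommand{\mB}{\mathbb B}
\newcommand{\mL}{\mathbb L}
\newcommand{\sL}{\mathscr L}
\newcommand{\sI}{\mathscr I}
\newcommand{\sA}{\mathscr A}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\com}{\operatorname{com}}
\allowdisplaybreaks

\begin{document}

\title[Sharp well-posedness for singular HJB equations]{The sharp range of global well-posedness for singular HJB equations on the whole space}
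\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $(\p_t-\Delta)u=H(\nabla u)+b\cdot\nabla u+f$ on $\R^d$, where $b,f$ are distributions of regularity $-\alpha$, $\alpha\in(\frac12,\frac23)$, and of growth $|x|^\kappa$. Let $m\geq2$. We prove that it is globally well posed among functions of growth $|x|^\delta$, for every Hamiltonian with $|\nabla H(Q)|\lesssim(1+|Q|)^{m-1}$, if $\kappa\leq(1-\alpha)\delta$ and $\alpha+\kappa+\delta\leq\frac1{m-1}$. For $d\geq2$ these conditions are also necessary. In particular, for bounded data the critical exponent is $m=1+\frac1\alpha$. For convex Hamiltonians with $m<1+\frac1\alpha$ we find the sharp range of $(\kappa,\delta)$ as well. The main estimate comes from doubling variables in Zvonkin coordinates whose length scale is adapted to the size of the gradient.
\end{abstract}

\maketitle
\tableofcontents

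\section{Introduction}

The subject of this paper is the singular Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq:main}
\sL u:=(\p_t-\Delta)u=H(\nabla u)+b\cdot\nabla u+f,\qquad u(0)=u_0,
\end{equation}
on $[0,T]\times\R^d$. The coefficients $b,f$ belong to $L^\infty_T\bC^{-\alpha}(\rho_\kappa)$, where $\alpha\in(\frac12,\frac23)$, $\kappa\geq0$ and $\rho_\kappa(x):=\jap x^{-\kappa}=(1+|x|^2)^{-\kappa/2}$. The Hamiltonian satisfies, for some $m\geq2$ and $c_H>0$,
\begin{equation}\label{H}\tag{H$_m$}
|H(0)|\leq c_H,\qquad |H(Q)-H(Q')|\leq c_H(1+|Q|+|Q'|)^{m-1}|Q-Q'|.
\end{equation}

When $H$ is convex, \eqref{eq:main} describes the value function of a controlled diffusion in a rough environment. When $d=1$ and $H(Q)=Q^2$, it is what remains of the KPZ equation once the most singular terms are subtracted \cite{Hai13,GP17,PR19}. Since $\alpha>\frac12$, the product $b\cdot\nabla u$ has to be defined by paracontrolled calculus \cite{GIP15}. For the linear equation see \cite{DD16,CC18}. A stationary random environment on $\R^d$ is typically unbounded, so weights cannot be avoided in these applications.

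Zhang, Zhu and Zhu \cite{ZZZ} proved the first global result for \eqref{eq:main} in weighted spaces. Their Theorem 1.1 assumes \eqref{H} with $m=2$, and for $d\geq2$ it also requires $|H(Q)|\lesssim1+|Q|^\zeta$ with $\zeta<2$. The weight must be very weak, in particular $\kappa<(\frac23-\alpha)^4$, and $u_0$ must have more than $1+\alpha$ derivatives and slow growth.

Recently Becherer, Perkowski, Sun and Villanueva Mariz \cite{BPSV} treated bounded data without weights. They obtain global well-posedness in every dimension for quadratic Hamiltonians, and for convex ones with $m<3-\alpha$. Global existence for the generalised KPZ equation on the circle is proved by Sauer and Steele \cite{SS26}.

These works leave open how fast $H$, the coefficients and the initial value may grow. We answer this question.

\subsection{Main results}
As in \cite{ZZZ}, we assume that $(b,f)$ is a renormalized pair, written $(b,f)\in\mB^\alpha_T(\rho_\kappa)$. This notion and that of a paracontrolled solution are recalled in Section \ref{sec:pairs}. For $\delta\geq0$ we call \eqref{eq:main} \emph{$(\kappa,\delta)$-well posed} if, for every $(b,f)\in\mB^\alpha_T(\rho_\kappa)$ and every continuous $u_0$ with $|u_0|\lesssim\jap x^\delta$, it has exactly one paracontrolled solution with $|u|\lesssim\jap x^\delta$.

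\begin{theorem}\label{thm:1}
Let $\alpha\in(\frac12,\frac23)$, $T>0$, $m\geq2$ and $\kappa,\delta\geq0$. Consider the condition
\begin{equation}\label{C1}
\kappa\leq(1-\alpha)\delta,\qquad \alpha+\kappa+\delta\leq\frac1{m-1}.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{C1} holds, then \eqref{eq:main} is $(\kappa,\delta)$-well posed for every $d\geq1$ and every $H$ satisfying \eqref{H}. Moreover $|\nabla u(t,x)|\lesssim t^{-1/2}\jap x^{1/(m-1)}$.
\item[(ii)] If $d\geq2$ and \eqref{C1} fails, there is a smooth $H$ satisfying \eqref{H} for which \eqref{eq:main} is not $(\kappa,\delta)$-well posed.
\item[(iii)] If $d\geq1$ and $m>1+\frac1\alpha$, there are a smooth $H$ satisfying \eqref{H} and a pair $(b,f)\in\mB^\alpha_T(\rho_0)$ for which \eqref{eq:main} with $u_0=0$ has no bounded paracontrolled solution.
\end{enumerate}
\end{theorem}

Solutions exist in a larger range, and convexity restores uniqueness there. Put $m':=m/(m-1)$.

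\begin{theorem}\label{thm:2}
Let $\alpha\in(\frac12,\frac23)$, $T>0$, $2\leq m<1+\frac1\alpha$ and $\kappa,\delta\geq0$. Consider the condition
\begin{equation}\label{C2}
\kappa\leq(1-\alpha)\min(\delta,1),\qquad\delta<m'.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that \eqref{C2} and \eqref{H} hold, and let $d\geq1$. For every $(b,f)\in\mB^\alpha_T(\rho_\kappa)$ and every continuous $u_0$ with $|u_0|\lesssim\jap x^\delta$ there is a paracontrolled solution with $|u|\lesssim\jap x^\delta$. It is unique if $H$ is convex or concave.
\item[(ii)] If $d\geq2$ and \eqref{C2} fails, there are such data, and a convex $H$ satisfying \eqref{H}, for which no paracontrolled solution with $|u|\lesssim\jap x^\delta$ exists.
\end{enumerate}
\end{theorem}

For $m=2$, Theorem \ref{thm:1} removes the subquadratic restriction of \cite[Theorem 1.1]{ZZZ} in all dimensions and needs only continuity of $u_0$. It allows $\kappa$ up to $\frac{(1-\alpha)^2}{2-\alpha}>\frac1{12}$, where \cite{ZZZ} needs $\kappa<6^{-4}$. Smoother initial values give solutions that are regular up to $t=0$, see Remark \ref{rem:reg}. For $\kappa=\delta=0$, the theorem replaces the bounds of \cite{BPSV} by $m\leq1+\frac1\alpha$, without convexity. Note that $1+\frac1\alpha-(3-\alpha)=(1-\alpha)^2/\alpha>0$.

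Three things are not covered. Both \cite{BPSV} and \cite[Theorem 5.1]{ZZZ} let $H$ depend on $(t,x,u)$, whereas we keep the form \eqref{eq:main}. We do not claim that the conditions on $(\kappa,\delta)$ are necessary when $d=1$. We also do not decide whether convexity allows exponents $m>1+\frac1\alpha$.

\subsection{Sketch of the proof and structure of the paper}
Section \ref{sec:pre} collects the paracontrolled tools. In Section \ref{sec:lin} we construct a family of Zvonkin transformations \cite{Zvo74}, one for each ball $B_R$ and each small length $r$. With $M=R^\kappa$, the transformation distorts lengths by $Mr^{1-\alpha}$ and turns $b$ into a bounded drift of size $Mr^{-\alpha}$. Localization, damping and Zvonkin's transformation were applied to \eqref{eq:main} in \cite{ZZZ}. Here we need the exact exponents, which come from scaling. For related bounds when $\alpha<\frac12$ see \cite{PvZ}.

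Section \ref{sec:hjb} contains the a priori estimates. The gradient is bounded by the method of Ishii and Lions \cite{IL90}, in the form of a reflection coupling \cite{LR86,PP13,LN17}. In \cite{BPSV} this method is applied after one fixed Zvonkin transformation. We instead let the transformation depend on the gradient bound $L$ that is to be proved, taking $r=L^{1-m}$. The error from the distortion inside $H$ and the error from the new drift are then both of size $ML^{1+\alpha(m-1)}$. If the solution oscillates by $K$, diffusion provides a gain $L^2/K$. Hence $L^{1-\alpha(m-1)}\approx KM$. For $K=R^\delta$, the linearized drift $L^{m-1}$ is at most $R$ exactly when the second inequality in \eqref{C1} holds.

Existence and uniqueness are proved in Section \ref{sec:wp}. In the convex case we use the classical device of estimating $u-\theta v$, see \cite{BH08,DL11}. Section \ref{sec:sharp} gives the counterexamples. Those for the second inequality in \eqref{C1} rest on an oscillating Hamiltonian and a drift whose oscillations are matched to it. Section \ref{sec:kpz} returns to the KPZ equation.

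\subsection{Conventions and notations}
We write $A\lesssim B$ if $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. We denote by $B_R(x)$ the ball of radius $R$ around $x$, and $B_R:=B_R(0)$. We fix a smooth cutoff $\zeta$ equal to $1$ on $B_1$ and supported in $B_2$, and put $\zeta_R:=\zeta(\cdot/R)$. With $P_t=e^{t\Delta}$,
\[
\sL_\lambda:=\sL+\lambda,\qquad \sI_\lambda g(t):=\int_0^te^{-\lambda(t-s)}P_{t-s}g(s)\,ds,\qquad\sI:=\sI_0,\qquad\sigma:=\frac\kappa{1-\alpha}.
\]
Numbered references to \cite{ZZZ} follow its first arXiv version.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted spaces and paraproducts}
Let $\Delta_j$, $j\geq-1$, be the Littlewood--Paley blocks. For $\beta,N\in\R$ the norm of $\bC^\beta(\rho_N)$ is $\sup_j2^{j\beta}\|\rho_N\Delta_jg\|_\infty$. We abbreviate
\[
\|g\|_{\beta,N}:=\|g\|_{L^\infty_T\bC^\beta(\rho_N)},\qquad \mL^\infty_T(\rho_N):=L^\infty_TL^\infty(\rho_N).
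\]
For $\beta\in(0,2)$ let $\mS^\beta_T(\rho_N):=L^\infty_T\bC^\beta(\rho_N)\cap C_T^{\beta/2}L^\infty(\rho_N)$. The same space over a time interval $I$ is $\mS_I^\beta(\rho_N)$. Bony's decomposition is $gh=g\prec h+g\circ h+g\succ h$, and $g\succcurlyeq h:=g\succ h+g\circ h$.

We use the following facts, for which see \cite{GIP15}, \cite[Section 2]{GH19} and \cite[Section 2]{ZZZ}. In (a) and (b) the weight of the result is the product of the weights of the factors.
\begin{enumerate}
\item[(a)] The paraproduct $\prec$ is bounded from $L^\infty\times\bC^\beta$ to $\bC^\beta$, and from $\bC^{\beta'}\times\bC^\beta$ to $\bC^{\beta+\beta'}$ if $\beta'<0$. The resonant product $\circ$ is bounded from $\bC^{\beta'}\times\bC^\beta$ to $\bC^{\beta+\beta'}$ if $\beta+\beta'>0$.
\item[(b)] The map $\com(g,h,k):=(g\prec h)\circ k-g(h\circ k)$ extends boundedly from $\bC^\theta\times\bC^\beta\times\bC^{\beta'}$ to $\bC^{\theta+\beta+\beta'}$ if $\theta\in(0,1)$ and $\beta+\beta'<0<\theta+\beta+\beta'$.
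\item[(c)] For $\beta\in(-1,0)$, $\|\sI_\lambda g\|_{\mS^{\beta+2}_T(\rho_N)}\lesssim\|g\|_{\beta,N}$ uniformly in $\lambda\geq0$. For $\theta\in(0,1)$, $\|\nabla g\|_{\mS^\theta_T(\rho_N)}\lesssim\|g\|_{\mS^{1+\theta}_T(\rho_N)}$.
\item[(d)] For $\theta\in(0,1)$ and $N''=\theta N+(1-\theta)N'$,
\[
\|g\|_{\mS_T^{\theta\beta}(\rho_{N''})}\lesssim\|g\|_{\mS^\beta_T(\rho_N)}^\theta\|g\|^{1-\theta}_{\mL^\infty_T(\rho_{N'})},
\]
and likewise with $L^\infty_T\bC$ in place of $\mS_T$.
\end{enumerate}
If $\lambda=1$ and there is no weight, the constants in (c) are independent of $T\geq1$, thanks to the factor $e^{-(t-s)}$.

The next commutator estimate is of the type used in \cite{CC18,ZZZ}. We include a proof because we need its uniformity in $T$.

\begin{lemma}\label{lem:com}
Let $[\nabla\sI_\lambda,g\prec]h:=\nabla\sI_\lambda(g\prec h)-g\prec\nabla\sI_\lambda h$. Uniformly in $\lambda\geq0$ and $T$,
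\[
\|[\nabla\sI_\lambda,g\prec]h\|_{4/3-\alpha,N+N'}\lesssim\|g\|_{\mS^{1/3}_T(\rho_N)}\|h\|_{-\alpha,N'}.
\]
\end{lemma}

\begin{proof}
Write $g\prec h=\sum_{j\geq1}g_j\Delta_jh$ with $g_j=\sum_{i<j-1}\Delta_ig$. The $j$th term has spectrum in an annulus of size $2^j$. On this annulus $\nabla P_\tau$ is convolution with a kernel $k_{j,\tau}$ such that $\int|k_{j,\tau}(y)|\jap{2^jy}^Ady\lesssim_A2^je^{-c4^j\tau}$ for all $A$. The $j$th term of the commutator is
\[
\int_0^te^{-\lambda\tau}\int k_{j,\tau}(y)\big(g_j(t-\tau,x-y)-g_j(t,x)\big)\Delta_jh(t-\tau,x-y)\,dy\,d\tau.
\]
Its spectrum lies in the same annulus. Its weighted supremum is bounded by the product of the two norms times
\[
C\int_0^\infty2^je^{-c4^j\tau}(2^{-j/3}+\tau^{1/6})2^{j\alpha}d\tau\lesssim2^{-j(4/3-\alpha)}.\qedhere
\]
\end{proof}

\subsection{Renormalized pairs and paracontrolled solutions}\label{sec:pairs}
We call $b$ \emph{smooth} if $\|b\|_{k,\kappa}<\infty$ for all $k$. For such $b$ write $b\circ\nabla\sI_\lambda h:=\sum_jb_j\circ\p_j\sI_\lambda h$, componentwise if $h$ is a vector, and
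\[
[b,h]_\kappa:=\|h\|_{-\alpha,\kappa}+\sup_{\lambda\geq0}\|b\circ\nabla\sI_\lambda h\|_{1-2\alpha,2\kappa}.
\]

\begin{definition}[{\cite[Section 2.4]{ZZZ}}]
We write $(b,f)\in\mB^\alpha_T(\rho_\kappa)$ if there are smooth $(b_n,f_n)$ converging to $(b,f)$ in $L_T^\infty\bC^{-\alpha}(\rho_\kappa)$ such that
\begin{equation}\label{bound}
\sup_n\big([b_n,b_n]_\kappa+[b_n,f_n]_\kappa\big)<\infty,
\end{equation}
and such that, for each $\lambda\geq0$, $b_n\circ\nabla\sI_\lambda b_n$ and $b_n\circ\nabla\sI_\lambda f_n$ converge in $L^\infty_T\bC^{1-2\alpha}(\rho_{2\kappa})$. The limits are part of the data. They are denoted by $b\circ\nabla\sI_\lambda b$ and $b\circ\nabla\sI_\lambda f$.
\end{definition}

\begin{definition}\label{def:sol}
A function $u\in C([0,T]\times\R^d)$ with $u(0)=u_0$ is a \emph{paracontrolled solution} of \eqref{eq:main} if the following holds. For each $s\in(0,T)$ there is $N$ with $u\in\mS^{4/3}_{[s,T]}(\rho_N)$ and
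\[
u^\flat:=\nabla u-\nabla u\prec\nabla\sI b-\nabla\sI f\in L^\infty([s,T];\bC^{2/3}(\rho_N)).
\]
Moreover \eqref{eq:main} holds in distributions, where $b\cdot\nabla u:=\nabla u\prec b+\nabla u\succ b+b\circ\nabla u$ and
\begin{equation}\label{prod}
b\circ\nabla u:=\nabla u\cdot(b\circ\nabla\sI b)+\com(\nabla u,\nabla\sI b,b)+b\circ\nabla\sI f+b\circ u^\flat.
\end{equation}
\end{definition}

Here $\nabla u\prec\nabla\sI b=\sum_i\p_iu\prec\nabla\sI b_i$. Since $\alpha<\frac23$, (a) and (b) show that \eqref{prod} lies in $\bC^{1-2\alpha}\subset\bC^{1/3-\alpha}$, with a polynomial weight, and depends continuously on its ingredients. For smooth $b,f$ it is an identity.

The solutions of \cite{ZZZ} have the form $u=\nabla u\prec\!\!\!\prec\sI b+\sI f+u^\sharp$, with a time-mollified paraproduct. They satisfy Definition \ref{def:sol} with
\[
u^\flat=\nabla u^\sharp+\nabla^2u\prec\sI b+\nabla(\nabla u\prec\!\!\!\prec\sI b-\nabla u\prec\sI b),
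\]
by \cite[Lemma 2.12]{ZZZ}, and \eqref{prod} is the product used there.

The following bounds are a variant of \cite[Lemma 2.17]{ZZZ}.

\begin{lemma}\label{lem:mult}
Let $b$ be smooth, $N\geq0$ and $R\geq1$. With constants depending on $b$ only through $\|b\|_{-\alpha,\kappa}$,
\begin{gather}
[b,\psi\prec h]_{\kappa+N}\lesssim\|\psi\|_{\mS^{1/3}_T(\rho_N)}[b,h]_\kappa,\qquad
[b,g]_{\kappa+N}\lesssim\|g\|_{1/3-\alpha,\kappa+N},\label{mult}\\
\|\zeta_Rh\|_{-\alpha,0}\lesssim R^\kappa\|h\|_{-\alpha,\kappa},\qquad
\|(\zeta_Rb)\circ\nabla\sI_\lambda(\zeta_Rh)\|_{1-2\alpha,0}\lesssim R^{2\kappa}[b,h]_\kappa.\label{cut}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{mult} follows from Lemma \ref{lem:com}, (a), (b) and
\[
b\circ\nabla\sI_\lambda(\psi\prec h)=b\circ[\nabla\sI_\lambda,\psi\prec]h+\com(\psi,\nabla\sI_\lambda h,b)+\psi\,(b\circ\nabla\sI_\lambda h).
\]
The second follows from (a) and (c), since $\frac43-2\alpha>0$. Applying them to $\zeta_R\prec h$ and $\zeta_R\succcurlyeq h$ gives $[b,\zeta_Rh]_\kappa\lesssim[b,h]_\kappa$. For $X=\nabla\sI_\lambda(\zeta_Rh)$ we have
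\[
(\zeta_Rb)\circ X=\zeta_R(b\circ X)+\com(\zeta_R,b,X)+(\zeta_R\succcurlyeq b)\circ X.
\]
Now \eqref{cut} follows from $\|\zeta_R\|_{\bC^{3/4}(\rho_{-a})}\lesssim R^a$, used with $a=\kappa$ and $a=2\kappa$.
\end{proof}

\section{The linear equation and a family of Zvonkin transformations}\label{sec:lin}

\subsection{Schauder estimate}
Let $b$ be smooth and let $v$ solve
\begin{equation}\label{lin}
\sL_\lambda v=b\cdot\nabla v+h+g,\qquad v(0)=0.
\end{equation}
Put $v^\flat:=\nabla v-\nabla v\prec\nabla\sI_\lambda b-\nabla\sI_\lambda h$ and
\[
\cN_0(N):=\|v\|_{\mS^{4/3}_T(\rho_N)}+\|v^\flat\|_{2/3,N},\qquad
\cN_1(N):=\|v\|_{\mS^{2-\alpha}_T(\rho_N)}+\|v^\flat\|_{4/3-\alpha,N}.
\]
Both regularity exponents in $\cN_1$ exceed those in $\cN_0$ by $\frac23-\alpha>0$.

\begin{lemma}\label{lem:sch}
Let $\mathsf b:=\|b\|_{-\alpha,\kappa}+\|b\|^2_{-\alpha,\kappa}+\|b\circ\nabla\sI_\lambda b\|_{1-2\alpha,2\kappa}$. For $N\geq0$,
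\begin{equation}\label{sch}
\cN_1(N+2\kappa)\lesssim\mathsf b\,\cN_0(N)+\|h\|_{-\alpha,\kappa}+\|b\circ\nabla\sI_\lambda h\|_{1-2\alpha,2\kappa}+\|g\|_{\mL^\infty_T(\rho_N)}.
\end{equation}
The constant does not depend on $b$. If $\lambda=1$ and $\kappa=N=0$, it does not depend on $T\geq1$.
\end{lemma}

\begin{proof}
Formula \eqref{prod} holds for $v$, with $\sI_\lambda$ and $h$ in place of $\sI$ and $f$. Therefore
\[
\|\nabla v\succcurlyeq b\|_{1/3-\alpha,N+2\kappa}\lesssim\mathsf b\,\cN_0(N)+\|b\circ\nabla\sI_\lambda h\|_{1-2\alpha,2\kappa}.
\]
Now apply (a), (c) and Lemma \ref{lem:com} to the identities
\[
v=\sI_\lambda(\nabla v\prec b+\nabla v\succcurlyeq b+h+g),\qquad
v^\flat=[\nabla\sI_\lambda,\nabla v\prec]b+\nabla\sI_\lambda(\nabla v\succcurlyeq b+g).\qedhere
\]
\end{proof}

\subsection{Correctors at a prescribed scale}
Write $\sA:=\sL-b\cdot\nabla$ and $\sA_n:=\sL-b_n\cdot\nabla$.

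\begin{lemma}\label{lem:cor}
Let $b$ be smooth. There is $\eps_0>0$ with the following property. Let $R\geq1$ and $r\in(0,1]$ satisfy $\eps:=R^\kappa r^{1-\alpha}\leq\eps_0$, and let $[b,h]_\kappa<\infty$. Then there are $\lambda\asymp r^{-2}$ and $v\in\mS^{2-\alpha}_T(\rho_0)$ such that $\sA v=h-\lambda v$ in $(0,T]\times B_R$ and, on all of $[0,T]\times\R^d$,
\[
\frac{|v|}{\min(r,\sqrt t)}+|\nabla v|\lesssim\eps[b,h]_\kappa,\qquad|\nabla v(t,x)-\nabla v(t,y)|\lesssim R^\kappa[b,h]_\kappa|x-y|^{1-\alpha}.
\]
If $h$ is smooth, then $v$ is smooth in $x$. The number $\eps_0$ and the constants depend on $b$ only through an upper bound for $[b,b]_\kappa$.
\end{lemma}

\begin{proof}
We may assume $r=2^{-k}$ and $r^2\leq T$, changing constants if necessary. Put $\lambda=r^{-2}$, $\tilde b=\zeta_Rb$ and $\tilde h=\zeta_Rh$. Let $v$ solve $\sL_\lambda v=\tilde b\cdot\nabla v+\tilde h$ with $v(0)=0$. Since $\tilde b$ is smooth, $v$ exists and $\cN_1(0)<\infty$. Set
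\[
v_r(t,x):=r^{-1}v(r^2t,rx),\qquad(b_r,h_r)(t,x):=r(\tilde b,\tilde h)(r^2t,rx).
\]
Then $\sL_1v_r=b_r\cdot\nabla v_r+h_r$ on $[0,T/r^2]$.

For $\beta<0$ we have $\|g(r\,\cdot)\|_{\bC^\beta}\lesssim r^\beta\|g\|_{\bC^\beta}$. So \eqref{cut} gives $\|h_r\|_{-\alpha,0}\lesssim\eps[b,h]_\kappa$.

The dilation shifts the blocks by $k$ and merges those with index below $k$. Hence $b_r\circ\nabla\sI_1h_r$ is the dilate of $r\,\tilde b\circ\nabla\sI_\lambda\tilde h$ plus a sum of distinct terms $r\,\Delta_i\tilde b\cdot\Delta_j\nabla\sI_\lambda\tilde h$ with $i,j\leq k$. Because $\|\sI_\lambda g\|_\infty\leq r^2\|g\|_\infty$, this sum is bounded in $L^\infty$ by
\[
CR^{2\kappa}[b,h]_\kappa\,r\sum_{i\leq k}2^{i\alpha}\sum_{j\leq k}r^22^{j(1+\alpha)}\lesssim\eps^2[b,h]_\kappa.
\]
Together with \eqref{cut} this gives $\|b_r\circ\nabla\sI_1h_r\|_{1-2\alpha,0}\lesssim\eps^2[b,h]_\kappa$.

Taking $h=b_i$ shows that the quantity $\mathsf b$ of $b_r$, for $\lambda=1$ and no weight, is $O(\eps)$. For small $\eps_0$ we can thus absorb the first term on the right of \eqref{sch}. We obtain $\|v_r\|_{\mS^{2-\alpha}_{T/r^2}(\rho_0)}\lesssim\eps[b,h]_\kappa$. Scaling back proves the lemma.
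\end{proof}

From now on constants may depend on $d,\alpha,\kappa,m,c_H,T$ and on \eqref{bound}, but never on $n$. Apply Lemma \ref{lem:cor} to $b_n$, with $h$ equal to the components of $b_n$ and to $f_n$. Call the resulting functions $\chi$ and $w$, and put $\Phi(t,x):=x+\chi(t,x)$. Since $\sA_nx=-b_n$, we get
\begin{equation}\label{cor}
\begin{gathered}
|\chi|+|w|\lesssim\eps\min(r,\sqrt t),\qquad|\nabla\chi|+|\nabla w|\lesssim\eps,\\
|\nabla\Phi(t,x)-\nabla\Phi(t,y)|\lesssim R^\kappa|x-y|^{1-\alpha},\\
|\sA_n\Phi|+|\sA_nw-f_n|\lesssim\eps/r=R^\kappa r^{-\alpha}\quad\text{in }B_R.
\end{gathered}
\end{equation}
We call $(\Phi,w)$ the \emph{correctors for $(R,r)$}. We decrease $\eps_0$ so that $|\chi|$, $|w|$, $|\nabla\chi|$ and $|\nabla w|$ are at most $\frac1{16}$. The choice $\eps=\eps_0$ gives the \emph{standard correctors for $B_R$}. For these, $\eps/r\lesssim R^\sigma$.

\subsection{Approximation of paracontrolled solutions}
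Call a continuous function on a cylinder \emph{regular} if $\p_tu$ and $\nabla^2u$ belong locally to $L^\infty_tC_x^{1/3}$. By interior Schauder estimates, this holds whenever $\sL u$ belongs locally to $L^\infty_tC^{1/3}_x$.

\begin{lemma}\label{lem:app}
Let $u$ be a paracontrolled solution, $s\in(0,T)$ and $R\geq1$. There are regular functions $u_n$ such that, uniformly on $[s,T]\times B_R$,
\[
u_n\to u,\qquad\nabla u_n\to\nabla u,\qquad\sA_nu_n-f_n-H(\nabla u_n)\to0.
\]
\end{lemma}

\begin{proof}
All global norms in this proof carry a sufficiently large polynomial weight. Let $\eta(t)$ be smooth, vanish near $0$ and equal $1$ on $[s/2,T]$. Put
\[
v_n:=\eta u+\sI\big(\eta\nabla u\prec(b_n-b)\big)+\eta\,\sI(f_n-f).
\]
Then $v_n\to\eta u$ in $\mS^{4/3}_T$, and
\[
\nabla v_n=\eta\nabla u\prec\nabla\sI b_n+\eta\nabla\sI f_n+\eta u^\flat+[\nabla\sI,\eta\nabla u\prec](b_n-b).
\]
The last term tends to $0$ in $L^\infty_T\bC^{2/3}$ by Lemma \ref{lem:com}. By the continuity of \eqref{prod}, $\nabla v_n\succcurlyeq b_n\to\eta\nabla u\succcurlyeq b$ in $L_T^\infty\bC^{1/3-\alpha}$.

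For $t>s/2$ the equation for $u$ gives $\sA_nv_n=f_n+H(\nabla u)+e_n$, where
\[
e_n:=(\eta\nabla u-\nabla v_n)\prec b_n+(\eta\nabla u\succcurlyeq b-\nabla v_n\succcurlyeq b_n).
\]
By \eqref{mult}, $[b_n,e_n]_N\to0$ for some $N\geq\kappa$. Apply Lemma \ref{lem:cor} with $N$ in place of $\kappa$, with radius $2R$, a fixed small $r$ and $h=e_n$. It yields $z_n$ with $\sA_nz_n=e_n-\lambda z_n$ in $B_{2R}$ and $z_n,\nabla z_n\to0$ uniformly. The function $u_n:=v_n-z_n$ satisfies
\[
\sA_nu_n=f_n+H(\nabla u)+\lambda z_n\qquad\text{in }(s/2,T]\times B_{2R}.
\]
So it is regular there and has the required properties.
\end{proof}

\section{A priori estimates for HJB equations}\label{sec:hjb}

Let $B$ be a ball or $\R^d$. A continuous function on $[0,T]\times\overline B$ is an \emph{approximate subsolution} if, on each compact subcylinder of $(0,T]\times B$, it is a uniform limit of regular functions $u'$ each of which satisfies
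\[
\sA_nu'-f_n-H(\nabla u')\leq1
\]
for some $n$. It is an \emph{approximate solution} if the absolute value of the left side can be taken at most $1$. Paracontrolled solutions are approximate solutions by Lemma \ref{lem:app}. The estimates of this section are uniform in $n$ and stable under uniform limits. We therefore derive the local inequalities for regular functions and drop the index $n$.

The coefficients are only measurable in time, so we use the maximum principle in the following form. For a regular function there is a set of times of full measure at which the time derivative exists at every point and the equation holds at every point. Suppose that $\Psi$ is built from regular functions and that $\mu(t):=\max\Psi(t,\cdot)$, when positive, is attained only at interior points. Then $\mu$ is locally Lipschitz on $\{\mu>0\}$, and almost everywhere $\mu'$ equals $\p_t\Psi$ at a maximum point. Hence $\mu\leq0$, provided that this holds initially and that $\p_t\Psi\leq0$ at positive maxima for almost every $t$.

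\subsection{Maximum principle in weighted spaces}

\begin{lemma}\label{lem:max}
There are constants $C_0,C$ with the following property. Let $R\geq1$, let $K,K_0,G\geq0$, and let $\Lambda(t)\geq0$ be continuous. Let $v$ be regular on $[t_0,t_1]\times\overline B_{2R}$, with $v\leq K$ and $v(t_0)\leq K_0$. Assume that $\sA v\leq\Lambda|\nabla v|+G$ wherever $|\nabla v|\leq C_0K/R$. Then for $t\in[t_0,t_1]$,
\[
\sup_{B_R}v(t)\leq K_0+G(t-t_0)+\frac{CK}R\int_{t_0}^t\big(\Lambda(s)+R^\sigma\big)ds.
\]
\end{lemma}

\begin{proof}
Take the standard correctors for $B_{2R}$. Let $\varphi:\R^d\to[0,1]$ be smooth, equal to $0$ on $B_{5/4}$ and to $1$ outside $B_{7/4}$. The function $\psi:=K\varphi(\Phi/R)$ vanishes on $B_R$ and equals $K$ on $\p B_{2R}$. By \eqref{cor} and the chain rule,
\[
|\nabla\psi|\leq C_0K/R,\qquad|\sA\psi|\lesssim KR^{\sigma-1}.
\]
Let $\Psi$ be $v-\psi$ minus the right side of the asserted inequality. At an interior maximum of $\Psi(t,\cdot)$ we have $\nabla v=\nabla\psi$. So $\p_t\Psi\leq\sA\Psi\leq0$ there, if $C$ is large. Hence $\Psi\leq0$.
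\end{proof}

\begin{proposition}\label{prop:max}
Assume \eqref{H} and \eqref{C2}, with any $m\geq2$. Let $u$ be an approximate subsolution in $B$ with $u(0)\leq A\jap x^\delta$. Suppose that either
\begin{enumerate}
\item[(1)] $B=\R^d$ and $u\leq C_u\jap x^{\delta'}$ for some $C_u$ and some $\delta'<m'$, or
\item[(2)] $B=B_{\bar R}$ with $\bar R\geq1$, and $u\leq A\bar R^\delta$.
\end{enumerate}
Then $u\leq C\jap x^\delta$, where $C$ depends on $A$ and $\delta$ but not on $C_u$, $\delta'$ or $\bar R$.
\end{proposition}

\begin{proof}
It suffices to propagate a bound $u(t_0)\leq A_0\jap x^\delta$ over a time $\tau$ that does not depend on $A_0$. Let $K(R)$ be the supremum of $u^+$ over $[t_0,t_0+\tau]\times(B_R\cap B)$.

Suppose that $R\geq1$, $\overline B_{2R}\subset B$ and $K(2R)\leq R^{m'}$. With the standard corrector $w$ for $B_{2R}$, the function $v=u-w$ satisfies $\sA v\lesssim|\nabla v|^m+R^\sigma$. We apply Lemma \ref{lem:max} with $K=K(2R)+1$, $G=CR^\sigma$ and $\Lambda=C(K/R)^{m-1}\lesssim R$. Since $\sigma\leq\min(\delta,1)$, a small $\tau$ gives
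\begin{equation}\label{iter}
K(R)\leq C_1R^\delta+\tfrac18K(2R),
\end{equation}
where $C_1$ depends on $A_0$. If $t_0=0$, we start at a positive time and let it tend to $0$. In case (2) we take $C_1\geq4A$, so that \eqref{iter} is trivial for $2R\geq\bar R$.

We claim that $K(R)\leq2C_1R^\delta$ for all large $R$. In case (2) this is clear. In case (1) the condition $K(2R)\leq R^{m'}$ holds for all large $R$, and the claim follows by iterating \eqref{iter}, because $\delta,\delta'<2$.

Finally choose $R_0=R_0(C_1,\delta)$ such that $2C_1(2R)^\delta\leq R^{m'}$ for $R\geq R_0$. For such $R$, \eqref{iter} shows that the claim at $2R$ implies the claim at $R$. So it holds for all $R\geq R_0$.
\end{proof}

Lower bounds follow by passing to $-u$.

\subsection{Gradient estimates}
The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:IL}
Assume \eqref{H}. There is $c_*\in(0,1)$ with the following property. Let $L,\varrho\geq1$, $\ell>0$, $D\geq0$ and $0<\tau<t_1\leq T$. Let $B_{\varrho+2}(x_0)\subset B_R$ and $M:=R^\kappa$. Assume
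\begin{equation}\label{small}
M\ell^{1-\alpha}+ML^{-(1-\alpha)(m-1)}+M\ell L^{\alpha(m-1)}+\frac{\ell^2L^{m-1}}\varrho+\frac{\ell^2}\tau\leq c_*.
\end{equation}
Let $u$ be an approximate solution in $B_{\varrho+2}(x_0)$. Suppose that for all $t\in[t_1-\tau,t_1]$ and all $x,y$ in this ball,
\begin{equation}\label{hyp}
u(t,x)-u(t,y)\leq D+\tfrac12L\ell\qquad\text{if }|x-y|\leq2\ell.
\end{equation}
Then $u(t_1,x_0)-u(t_1,y)\leq D+2L|x_0-y|$ whenever $|x_0-y|\leq\ell/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} Take $r:=L^{1-m}$. By \eqref{small}, $\ell\leq1$ and $\eps=Mr^{1-\alpha}\leq c_*\leq\eps_0$. Let $(\Phi,w)$ be the correctors for $(R,r)$, and put
\[
J:=\nabla\Phi,\qquad v:=u-w,\qquad E:=\eps/r=\eps L^{m-1}=ML^{\alpha(m-1)}\geq1.
\]
For $s\in[0,\ell]$ let $\omega(s):=L\big(s-\frac14\ell^{2\alpha-2}s^{3-2\alpha}\big)$. Then
\begin{equation}\label{omega}
\tfrac12L\leq\omega'\leq L,\qquad\omega(\ell)=\tfrac34L\ell,\qquad-\omega''(s)\geq\tfrac14L\ell^{2\alpha-2}s^{1-2\alpha}\geq\frac L{4\ell}.
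\end{equation}
Let $\varphi:\R^d\to[0,1]$ be smooth, equal to $0$ on $B_{1/4}$ and to $1$ outside $B_{3/4}$. Define
\begin{align*}
\psi(t,x)&:=L\ell\Big[\varphi\Big(\frac{\Phi(t,x)-x_0}\varrho\Big)+\frac{t_1-t}\tau\Big],\\
\Psi(t,x,y)&:=v(t,x)-v(t,y)-D-\omega\big(|\Phi(t,x)-\Phi(t,y)|\big)-\psi(t,x),
\end{align*}
on the set where $t\in[t_1-\tau,t_1]$, $|x-x_0|\leq\varrho$ and $s:=|\Phi(t,x)-\Phi(t,y)|\leq\ell$.

On this set $v(t,x)-v(t,y)\leq D+\frac58L\ell$ by \eqref{hyp}. So $\Psi\leq0$ if $t=t_1-\tau$, if $|x-x_0|=\varrho$, or if $s\in\{0,\ell\}$. Since $\psi(t_1,x_0)=0$, the lemma follows once we prove $\Psi\leq0$. Consider a positive maximum of $\Psi(t,\cdot,\cdot)$. We must show that $\p_t\Psi\leq0$ there.

\emph{Step 2: first order terms.} Let $e:=(\Phi(x)-\Phi(y))/s$. At the maximum,
\[
\nabla u(x)=\omega'J(x)^{\mathsf T}e+\nabla\psi(x)+\nabla w(x),\qquad\nabla u(y)=\omega'J(y)^{\mathsf T}e+\nabla w(y).
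\]
Both vectors are $O(L)$, and they differ by $O(L\eps+L\ell/\varrho)$. By \eqref{H} and \eqref{cor},
\[
\sA v(x)-\sA v(y)\lesssim L^m(\eps+\ell/\varrho)+E\lesssim L\big(E+\ell L^{m-1}/\varrho\big).
\]
Also $|\sA\psi|\lesssim L(\ell/\tau+E)$ and $\omega'|\sA\Phi|\lesssim LE$.

\emph{Step 3: second order terms.} Let $\mathbf n$ be the unit vector in the direction of $J(y)^{-1}e$, and let $O:=I-2\mathbf n\otimes\mathbf n$. Since $O$ is orthogonal, the operator
\[
\mathcal D:=\sum_i\big(\p_{x_i}+(Oe_i)\cdot\nabla_y\big)^2
\]
acts as the Laplacian on functions of $x$ alone and on functions of $y$ alone. Put
\[
Z:=J(x)-J(y)O=J(x)-J(y)+2\,(J(y)\mathbf n)\otimes\mathbf n.
\]
The vector $J(y)\mathbf n$ is parallel to $e$. Therefore $|Z^{\mathsf T}e|\geq1$, while
\[
|(I-e\otimes e)Z|\lesssim|J(x)-J(y)|\lesssim Ms^{1-\alpha}.
\]
The chain rule gives
\[
\mathcal D[\omega(s)]=\omega'e\cdot(\Delta\Phi(x)-\Delta\Phi(y))+\omega''|Z^{\mathsf T}e|^2+\frac{\omega'}s|(I-e\otimes e)Z|^2,
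\]
with the Hilbert--Schmidt norm in the last term.

\emph{Step 4: conclusion.} At the maximum $\mathcal D\Psi\leq0$ and $\nabla_x\Psi=\nabla_y\Psi=0$. Hence
\begin{align*}
\p_t\Psi&\leq\big(\p_t-\mathcal D-b(x)\cdot\nabla_x-b(y)\cdot\nabla_y\big)\Psi\\
&\leq\sA v(x)-\sA v(y)-\sA\psi(x)-\omega'e\cdot(\sA\Phi(x)-\sA\Phi(y))+\omega''+CLM^2s^{1-2\alpha}\\
&\leq\omega''+CLM^2s^{1-2\alpha}+\frac{CL}\ell\Big(\ell E+\frac{\ell^2L^{m-1}}\varrho+\frac{\ell^2}\tau\Big).
\end{align*}
By \eqref{omega} and \eqref{small}, the last two terms are at most $Cc_*|\omega''|$. So $\p_t\Psi<0$ if $c_*$ is small.
\end{proof}

Note that $m\leq1+\frac1\alpha$ implies $m<3$.

\begin{proposition}\label{prop:grad}
Assume \eqref{H}. Let $R,K\geq1$, and let $u$ be an approximate solution in $B_{4R}$ with $|u|\leq K$. Let $t\in(0,T]$ and $x\in B_R$.
\begin{enumerate}
\item[(i)] If $m<1+\frac1\alpha$, then
\[
|\nabla u(t,x)|\lesssim(KR^\kappa)^{\frac1{1-\alpha(m-1)}}+(K^2/R)^{\frac1{3-m}}+Kt^{-1/2}.
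\]
\item[(ii)] If $m=1+\frac1\alpha$ and $\kappa=0$, then $|\nabla u(t,x)|\leq C_Kt^{-1/2}$, provided that $R\geq C_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use Lemma \ref{lem:IL} in $B_{4R}$ with $D=0$, $\varrho=R$, $\tau=t/2$ and $\ell=4K/L$. Then \eqref{hyp} holds. Since $\ell\geq1/L$ and $m\geq2$, the first two terms in \eqref{small} are bounded by the third. The last three terms are constant multiples of
\[
KR^\kappa L^{\alpha(m-1)-1},\qquad K^2L^{m-3}/R,\qquad K^2/(L^2t).
\]
They are small when $L$ is a large multiple of the asserted bound.

(ii) Now $M=1$ and $\alpha(m-1)=1$. Fix $k:=c_*/2$ and $\varrho=1$, and keep $L\ell=k$. The third term in \eqref{small} equals $k$. So \eqref{small} holds for all $L\geq L_0:=C(1+\tau^{-1/2})$.

Suppose that \eqref{hyp} holds with parameters $(D,\ell)$ on some cylinder. By the lemma, $u(t',x')-u(t',y')\leq D+k/4$ for $|x'-y'|\leq\ell/8$, on the cylinder whose radius is smaller by $3$ and which starts $\tau$ later. This is \eqref{hyp} with parameters $((D-k/4)^+,\ell/16)$.

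Start from $D=2K$ and $L=L_0$. After $j:=\lceil8K/k\rceil$ steps we have $D=0$. One more application gives $|\nabla u(t,x)|\leq2\cdot16^jL_0$. It remains to choose $\tau=t/(2j+2)$ and $R\geq3j+3$.
\end{proof}

\section{HJB equations with distribution-valued coefficients}\label{sec:wp}

We prove Theorem \ref{thm:1}(i) and Theorem \ref{thm:2}(i). Condition \eqref{C1} implies \eqref{C2}. It also implies that either $m<1+\frac1\alpha$, or $m=1+\frac1\alpha$ and $\kappa=\delta=0$. So the results of Section \ref{sec:hjb} apply in both theorems.

\subsection{Existence}\label{sec:ex}
\emph{Step 1: approximation.} Let $\pi_n$ be the projection onto $\overline B_n$. Then $H_n:=H\circ\pi_n$ is bounded and Lipschitz, and it satisfies \eqref{H} with the same constant. Choose
\begin{equation}\label{Rn}
R_n\geq n+\|b_n\|_{\mL^\infty_T(\rho_\kappa)}+\|f_n\|_{\mL^\infty_T(\rho_\kappa)}.
\end{equation}
Let $u_n$ solve $\sA_nu_n=f_n+H_n(\nabla u_n)$ in $(0,T]\times B_{8R_n}$, with $u_n=u_0$ on the parabolic boundary. By classical theory \cite[Chapter VII]{Lie96}, $u_n$ exists, is continuous on the closed cylinder, and lies in $W^{1,2}_{q,\rm loc}$ for all $q<\infty$. Hence it is regular.

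Let $w$ be the standard corrector for $B_{8R_n}$. At an interior extremum of $u_n-w$ we have $|\sA_n(u_n-w)|\lesssim R_n^\sigma$. So $|u_n|\lesssim R_n^\delta$. Propositions \ref{prop:max} and \ref{prop:grad} now give, for some $N_0$ and all large $n$,
\begin{equation}\label{unif}
|u_n|\lesssim\jap x^\delta\ \text{ in }B_{8R_n},\qquad|\nabla u_n|\lesssim t^{-1/2}\jap x^{N_0}\ \text{ in }B_{2R_n}.
\end{equation}

\emph{Step 2: the initial value.} Fix $x_0\in\R^d$ and $\theta>0$, and take the standard correctors for $B_R$ with $R=|x_0|+2$. Consider
\[
\psi:=u_0(x_0)+\theta+w+C'|\Phi-x_0|^2+C''t.
\]
For large $C'$ we have $\psi\geq u_n$ on the parabolic boundary of $[0,T]\times B_R$. For large $C''$ we then have $\sA_n\psi\geq f_n+H_n(\nabla\psi)$. Both constants are independent of $n$. So $u_n\leq\psi$, and there is a similar lower bound. By \eqref{cor},
\begin{equation}\label{init}
|u_n(t,x)-u_0(x_0)|\leq\theta+C_{\theta,x_0}\big(|x-x_0|^2+\sqrt t\big)\qquad\text{in }B_R.
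\end{equation}

\emph{Step 3: paracontrolled bounds.} Let $\eta(t)$ be smooth, vanish near $0$ and equal $1$ on $[s,T]$. Write $\zeta_n$ for $\zeta_{R_n}$. The function $v_n:=\eta\zeta_nu_n$ solves \eqref{lin} with $\lambda=0$, drift $b_n$, $h=\eta f_n$ and
\begin{align*}
g={}&\eta\zeta_nH_n(\nabla u_n)+\eta'\zeta_nu_n\\
&-\eta\big[(1-\zeta_n)f_n+u_nb_n\cdot\nabla\zeta_n+2\nabla\zeta_n\cdot\nabla u_n+u_n\Delta\zeta_n\big].
\end{align*}
The bracket vanishes on $B_{R_n}$. Outside this ball $|b_n|+|f_n|\leq\jap x^{1+\kappa}$ by \eqref{Rn}. So \eqref{unif} bounds $g$, $v_n$ and $\nabla v_n$ in some $\mL^\infty_T(\rho_{N_1})$, uniformly in $n$. By its definition $v_n^\flat$ is bounded there too, after increasing $N_1$. Since
\[
\sI(\eta f_n)=\eta\sI f_n-\sI(\eta'\sI f_n),
\]
the terms containing $h$ in \eqref{sch} are also bounded.

For $N$ large compared with $N_1$ and $\kappa$, (d) and Young's inequality give
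\[
\cN_0(N)\leq\theta\,\cN_1(N+2\kappa)+C_\theta\qquad\text{for every }\theta>0.
\]
These norms are finite for each $n$. So \eqref{sch} bounds $\cN_1(N+2\kappa)$ uniformly in $n$. Thus, on $[s,T]$, the functions $\zeta_nu_n$ are bounded in $\mS^{2-\alpha}$. Their remainders in the sense of Definition \ref{def:sol}, formed with $(b_n,f_n)$, equal $v_n^\flat-\nabla\sI(\eta'\sI f_n)$ and are bounded in $L^\infty\bC^{4/3-\alpha}$. Both bounds hold with a polynomial weight.

\emph{Step 4: the limit.} By the Arzel\`a--Ascoli theorem, a subsequence of $\zeta_nu_n$ converges to some $u$ in $\mS^{4/3}_{[s,T]}$, with a polynomial weight, for every $s>0$. By their definition the remainders converge to $u^\flat$ in a weighted supremum norm, and hence in $L^\infty\bC^{2/3}$ by interpolation. So we can pass to the limit in \eqref{prod} and in the equation. By \eqref{init} and \eqref{unif}, $u$ is a paracontrolled solution with $|u|\lesssim\jap x^\delta$. \qed

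\begin{remark}\label{rem:reg}
If in addition $u_0\in\bC^\gamma(\rho_N)$ for some $\gamma\in(1+\alpha,2)$ and some $N$, then this solution lies in $\mS^{2-\alpha}_T(\rho_{N'})$ for some $N'$.

Indeed, suppose in Lemma \ref{lem:IL} that $u(0)$ is Lipschitz with constant $L/2$. Then the proof works on $[0,t_1]$ with the terms containing $\tau$ deleted, because $\Phi(0,x)=x$, $w(0)=0$ and $\omega(s)\geq Ls/2$. So \eqref{unif} holds without the factor $t^{-1/2}$. Now repeat Step 3, with $\kappa$ enlarged, for $\zeta_nu_n-P_t(\zeta_nu_0)$ and $h=f_n+b_n\cdot\nabla P_t(\zeta_nu_0)$. Here $[b_n,h]$ is bounded by \eqref{mult}, since $\nabla P_t(\zeta_nu_0)$ is bounded in $\mS_T^{\gamma-1}(\rho_N)$ and $\gamma-1>\alpha$.
\end{remark}

\subsection{Uniqueness}
Let $u,v$ be paracontrolled solutions with the same data and with $|u|+|v|\lesssim\jap x^\delta$. On a given cylinder let $u_n,v_n$ be their approximations from Lemma \ref{lem:app}.

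\emph{Uniqueness under \eqref{C1}.} Apply Proposition \ref{prop:grad} with $K=CR^\delta$. In case (i), \eqref{C1} gives
\[
\frac{\kappa+\delta}{1-\alpha(m-1)}\leq\frac1{m-1},\qquad\delta\leq\min\Big(\frac12,\frac1{m-1}\Big).
\]
So in both cases $|\nabla u|+|\nabla v|\lesssim t^{-1/2}R^{1/(m-1)}$ on $B_{2R}$. This is the gradient bound in Theorem \ref{thm:1}(i). By \eqref{H}, on $[s,T]\times B_{2R}$ and for large $n$,
\[
\sA_n(u_n-v_n)\leq CRt^{-(m-1)/2}|\nabla(u_n-v_n)|+o(1).
\]
Suppose that $u(t_0)=v(t_0)$. Let $K(R)$ be the supremum of $(u-v)^+$ over $[t_0,t_0+\tau]\times B_R$. Apply Lemma \ref{lem:max} from a time $s>t_0$, and let first $n\to\infty$ and then $s\downarrow t_0$. Since $m<3$ and $\sigma\leq1$, we get
\[
K(R)\leq C\tau^{(3-m)/2}K(2R)\qquad\text{for all }R\geq1.
\]
Choose $\tau$ so that the factor is at most $\frac18$. As $K(R)\lesssim R^\delta$, iteration gives $K\equiv0$. By symmetry and induction over time steps, $u=v$.

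\emph{Uniqueness for convex $H$ under \eqref{C2}.} For $\theta\in(0,1)$ put
\[
Z:=\frac{u-\theta v}{1-\theta},\qquad Z_n:=\frac{u_n-\theta v_n}{1-\theta}.
\]
Convexity gives $H(\nabla u_n)\leq\theta H(\nabla v_n)+(1-\theta)H(\nabla Z_n)$. Hence $\sA_nZ_n\leq f_n+H(\nabla Z_n)+o(1)$. So $Z$ is an approximate subsolution with $Z(0)=u_0$. Proposition \ref{prop:max} gives $Z\leq C\jap x^\delta$, with $C$ independent of $\theta$. Multiplying by $1-\theta$ and letting $\theta\to1$ gives $u\leq v$, and by symmetry $u=v$. For concave $H$, consider $-u$ and $-v$. \qed

\section{Necessity of the conditions}\label{sec:sharp}

\subsection{Time-independent coefficients}\label{sec:stat}
All coefficients in this section are independent of time, and $b_n,f_n$ are their standard mollifications. We write $x=(x_1,x')$.

\begin{lemma}\label{lem:stat}
Let $0<\alpha'<\alpha$.
\begin{enumerate}
\item[(i)] Suppose that $|\mathcal B(x_1,x')-\mathcal B(y_1,x')|\lesssim\jap{x'}^\kappa|x_1-y_1|^{1-\alpha'}$ whenever $|x_1-y_1|\leq1$. Then $\p_1\mathcal B\in\bC^{-\alpha'}(\rho_\kappa)$.
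\item[(ii)] Let $\beta\in\bC^{-\alpha'}(\rho_\kappa)$ be scalar. Then $\beta_n\circ\p_i\sI_\lambda\beta_n$ converges in $L^\infty_T\bC^{1-2\alpha}(\rho_{2\kappa})$ and is bounded there uniformly in $n$ and $\lambda$. In particular $(\beta e_1,f)\in\mB^\alpha_T(\rho_\kappa)$ for every bounded $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $k_j$ is the kernel of $\Delta_j$, then
\[
\Delta_j\p_1\mathcal B(x)=\int\p_1k_j(y)\big[\mathcal B(x-y)-\mathcal B(x_1,x'-y')\big]dy=O(2^{j\alpha'}\jap x^\kappa).
\]

(ii) As in one-dimensional rough path theory, the point is that the symmetrized product is a derivative. Since $\beta_n\to\beta$ in $\bC^{-\alpha}(\rho_\kappa)$, it suffices to bound the symmetric form $\beta\circ\p_i\sI_\lambda\beta'+\beta'\circ\p_i\sI_\lambda\beta$ by the norms of $\beta,\beta'$ in that space. The lowest blocks are harmless.

Let $\phi=\Delta_j\beta$ and $\psi=\Delta_{j'}\beta'$ with $|j-j'|\leq1$. On both functions, $\p_i\int_0^te^{-\lambda s}P_s\,ds$ acts as convolution with the same odd kernel $k$. It satisfies $\int|y|\jap y^{2\kappa}|k(y)|dy\lesssim4^{-j}$, uniformly in $t$ and $\lambda$. With $F_y(x):=\phi(x)\psi(x-y)$,
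\begin{align*}
\phi\,(k*\psi)+\psi\,(k*\phi)&=\int k(y)\big[F_y(x)-F_y(x+y)\big]dy\\
&=-\operatorname{div}\int\!\!\int_0^1k(y)\,y\,F_y(x+\theta y)\,d\theta\,dy.
\end{align*}
The vector field on the right has spectrum in a ball of radius $C2^j$ and weighted size $O(2^{j(2\alpha-2)})$. The sum of these fields therefore lies in $\bC^{2-2\alpha}(\rho_{2\kappa})$, and its divergence lies in $\bC^{1-2\alpha}(\rho_{2\kappa})$. Finally, for bounded $f$ the product $\beta\circ\p_1\sI_\lambda f$ is classical by (a) and (c).
\end{proof}

We use two further observations. First, a paracontrolled solution is a classical solution, for $t>0$, on any open set where $b$ and $f$ are smooth functions. This follows from Lemma \ref{lem:app} and interior regularity.

Second, suppose that $b,f$ are polynomially bounded functions. Let $u$ be a continuous $W^{1,2}_{q,\rm loc}$ solution such that $u$ and $\nabla u$ are polynomially bounded on each $[s,T]$ with $s>0$. Then $u$ is a paracontrolled solution. Indeed, by (c), the functions $u$, $\sI b$ and $\sI f$ lie in weighted spaces $\mS^\beta$ on $[s,T]$ for every $\beta<2$. So $u^\flat\in\bC^{2/3}$, and all products in \eqref{prod} are the usual ones.

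\subsection{An oscillating Hamiltonian}\label{sec:prof}
Fix $\mu\in(1,m)$ and put $\nu:=m-\mu$. Let $\xi_0$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
H_1(p):=\xi_0(p)\,p^\mu\sin(p^\nu),\qquad q_\pm(\theta):=4\pm2(\sin\theta-\cos\theta)>0.
\]
Then $|H_1'(p)|\lesssim\jap p^{m-1}$. The averages over a period satisfy
\begin{equation}\label{avg}
\overline{q_\pm\sin}=\pm1,\qquad\overline{q_\pm\cos}=\mp1.
\end{equation}
Let $F_\pm$ be smooth and positive on $(0,\infty)$, with $F_\pm(p)=p$ for $p\leq1$ and $F_\pm(p)=p^\mu/q_\pm(p^\nu)$ for $p\geq2$.

Given $L\in[2,\infty]$, define $p=p_L(x_1)\in(0,L]$ and $\beta=\beta_L(x_1)$ by
\begin{equation}\label{prof}
|x_1|=\int_p^L\frac{d\xi}{F_\pm(\xi)},\qquad\beta:=\frac{\pm F_\pm(p)-H_1(p)}p,\qquad\text{for }\pm x_1>0.
\end{equation}
Then $p'=\mp F_\pm(p)$ and $p(0)=L$. Moreover
\begin{equation}\label{ode}
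p'+\beta p+H_1(p)=0,\qquad|\beta|\lesssim1+p^{\mu-1}.
\end{equation}

\begin{lemma}\label{lem:prof}
Let $\alpha'\in(0,1)$ and suppose that $\gamma:=\mu-1-\alpha'(m-1)\neq0$. For every interval $I$ of length at most $1$,
\[
\Big|\int_I\beta_L\Big|\lesssim L^{\max(\gamma,0)}|I|^{1-\alpha'}.
\]
If $\gamma<0$, this also holds for $L=\infty$, with an improper integral at $0$ and with $L^0:=1$.
\end{lemma}

\begin{proof}
Where $p\leq2$, $\beta$ is bounded. Let $I$ be an interval in $\{\pm x_1>0\}$ on which $p\in[P,2P]$, with $P\geq2$. Substituting $\theta=p^\nu$ gives
\[
\int_I\beta=\int_{p(I)^\nu}\big(\pm1-q_\pm(\theta)\sin\theta\big)\frac{d\theta}{\nu\theta}.
\]
The periodic factor has mean zero by \eqref{avg}, so the integral is $O(P^{-\nu})$. It is also $O(|I|P^{\mu-1})$ by \eqref{ode}. The geometric mean of these bounds, with weights $\alpha'$ and $1-\alpha'$, is $|I|^{1-\alpha'}P^\gamma$. Summing over dyadic $P\leq L$ proves the lemma.
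\end{proof}

\subsection{Gradient blow-up}
Singular steady states are a classical tool for proving gradient blow-up, see \cite{QS}. We use the one given by \eqref{prof} with $L=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:1}(iii)]
Since $\alpha(m-1)>1$, we can choose $\mu>2$ and $\alpha'<\alpha$ with $\mu-1<\alpha'(m-1)$. Take $L=\infty$. By Lemma \ref{lem:prof}, $\beta$ has a primitive that is H\"older continuous across $0$. We identify $\beta$ with the distributional derivative of this primitive. Put $U(x_1):=\int_0^{x_1}p$. Since $\mu>2$,
\[
|U|\leq C_U:=\max_\pm\int_0^\infty\frac{\xi\,d\xi}{F_\pm(\xi)}<\infty,\qquad U'(0\pm)=+\infty.
\]
Let $H(Q)=H_1(Q_1)$, $b=\beta e_1$ and $f=\Lambda\operatorname{sign}(x_1)$ with $\Lambda>C_U/T$. Then $(b,f)\in\mB^\alpha_T(\rho_0)$ by Lemma \ref{lem:stat}.

Suppose that $u$ is a bounded paracontrolled solution with $u_0=0$. It is classical for $x_1\neq0$. By \eqref{ode}, the function $\underline u:=U+\Lambda t-C_U$ solves the equation for $x_1>0$, and $\underline u(0)\leq0$.

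Take a smooth $\phi\geq0$ that tends to infinity at infinity, has bounded first and second derivatives, and satisfies $\p_1\phi=0$ for $|x_1|\leq1$. For $\theta\in(0,1)$ suppose that $Z:=u-\underline u+\theta(\phi+Ct)$ has a negative minimum on $[0,T]\times\{x_1\geq0\}$. It is attained at some $t>0$. It is not attained at $x_1=0$, because $\p_1u$ is finite and $U'(0+)=+\infty$. So at the minimum point
\[
0\geq\sA Z=H_1(p-\theta\p_1\phi)-H_1(p)+\theta(C-\Delta\phi-\beta\p_1\phi).
\]
Both $p$ and $\beta$ are bounded for $x_1\geq1$. Hence the right side is positive for a large $C$ independent of $\theta$, which is a contradiction.

Letting $\theta\to0$ gives $u\geq U+\Lambda t-C_U$ for $x_1\geq0$. In the same way $u\leq U-\Lambda t+C_U$ for $x_1\leq0$. At $x_1=0$ and $t=T$ these inequalities contradict $\Lambda T>C_U$.
\end{proof}

\subsection{Non-uniqueness}
We now cut off the profile at a height $L$ that grows with $x_2$. The linearized diffusion is then trapped near $x_1=0$ and carried to $x_2=+\infty$ in finite time. The subsolution below plays the role of the Lyapunov function in Khasminskii's explosion test.

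\begin{proposition}\label{prop:non}
Let $d\geq2$, $m\geq2$, $\kappa\geq0$, $\delta>0$ and $\alpha+\kappa+\delta>\frac1{m-1}$. There are a smooth $H$ satisfying \eqref{H}, a pair $(b,f)\in\mB^\alpha_T(\rho_\kappa)$ and a $C^1$ initial value for which \eqref{eq:main} has two different paracontrolled solutions with $|u|\lesssim\jap x^\delta$.
\end{proposition}

\begin{proof}
Since $\delta>0$, we may decrease $m$ and assume $m<1+\frac1\alpha$. Choose $\mu\in(1,2)$ with
\[
1-\delta(m-1)<\mu-1<(\alpha+\kappa)(m-1).
\]
Let $\eps>0$ and $a:=\frac{1+2\eps}{m-1}$. For $\eps$ small and $\alpha'<\alpha$ close to $\alpha$, the exponent $\gamma$ of Lemma \ref{lem:prof} is nonzero and
\begin{equation}\label{par}
a(2-\mu)<\min(\delta,1),\qquad a\nu<1,\qquad a\gamma<\kappa.
\end{equation}
In this proof $z:=x_2$. The subscripts $1$ and $z$ on $U$, $p$, $\psi$ and $\phi$ denote partial derivatives.

\emph{Step 1: a stationary solution.} Put $L=L(z):=2\jap z^a$, and let $p(x_1,z)$ and $\beta(x_1,z)$ be given by \eqref{prof}. For $\pm x_1>0$, $p$ is a function of $|x_1|+s_\pm(z)$, where $s_\pm(z):=\int_{L(z)}^\infty d\xi/F_\pm(\xi)$. Since $|F_\pm'(L)|\lesssim L^{m-1}$,
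\begin{equation}\label{s}
|s_\pm'|\lesssim L^{1-\mu}\jap z^{-1},\qquad|s_\pm''|\lesssim L^{1-\mu+\nu}\jap z^{-2},\qquad|p_z|=F_\pm(p)|s_\pm'|\lesssim L\jap z^{-1}.
\end{equation}
Let $U(x_1,z):=\int_0^{x_1}p$. Then $U\in C^{1,1}_{\rm loc}$, $U_1=p$ and $U_z=\pm(p-L)s_\pm'$. By \eqref{s} and \eqref{par},
\[
|U|\lesssim L^{2-\mu}\lesssim\jap z^\delta,\qquad|U_z|\lesssim L^{2-\mu}\jap z^{-1}\lesssim1,\qquad|U_{zz}|\lesssim L^{2-\mu+\nu}\jap z^{-2}\lesssim1.
\]
With $H_2(p):=\xi_0(p)p^{m-1}$, define
\[
H(Q):=H_1(Q_1)+H_2(Q_1)Q_2,\qquad b:=\Big(\beta-\frac{H_2(p)U_z}p\Big)e_1,\qquad f:=-U_{zz}.
\]
Then $H$ satisfies \eqref{H}, and $|H_2(p)U_z/p|\lesssim L^\nu\jap z^{-1}\lesssim1$. Lemmas \ref{lem:prof} and \ref{lem:stat}, together with \eqref{par}, give $(b,f)\in\mB^\alpha_T(\rho_\kappa)$. By \eqref{ode}, $U$ is a stationary solution. It is paracontrolled by Section \ref{sec:stat}.

\emph{Step 2: a subsolution.} By \eqref{avg} there are positive periodic functions $k_\pm$ with
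\[
k_\pm'=(1\pm q_\pm\cos)\,k_\pm.
\]
Put $g_\pm(p):=p^{1-m}k_\pm(p^\nu)$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. On $\Omega:=\{z>z_0,\ p>p_0\}$, where $p_0\geq2$ and $L(z_0)\geq8p_0$, define
\[
\psi:=\int_p^\infty\frac{g_\pm(\xi)}{F_\pm(\xi)}\,\vartheta(\xi/L)\,d\xi\quad(\pm x_1\geq0),\qquad\phi:=z^{-\eps}+\psi.
\]
The function $\psi$ vanishes near $x_1=0$, so it is smooth. We have
\[
\psi_1=\pm g_\pm(p)\vartheta(p/L),\qquad
\psi_z=g_\pm(p)\vartheta(p/L)s_\pm'+\int_p^\infty\frac{g_\pm}{F_\pm}\,\p_z[\vartheta(\xi/L)]\,d\xi.
\]
Using $|g_\pm'|F_\pm\lesssim1$, \eqref{s} and $L^\nu\lesssim z$, we find
\[
|\psi_1|\lesssim p^{1-m},\qquad|\psi_{11}|\lesssim1,\qquad|\psi_z|\lesssim p^{1-m}/z,\qquad|\psi_{zz}|\lesssim1/z.
\]
Consider
\[
\mathcal E:=-\Delta\phi-b\cdot\nabla\phi+H(\nabla U-\nabla\phi)-H(\nabla U).
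\]
Each of the following terms tends to $0$ uniformly on $\Omega$ as $p_0,z_0\to\infty$:
\begin{gather*}
\phi_{zz}=O(1/z),\qquad b\cdot\nabla\phi=O(p^{-\nu}),\qquad H_2(p-\psi_1)\psi_z=O(1/z),\\
\big(H_2(p-\psi_1)-H_2(p)\big)U_z=O(1/p),\\
H_1(p-\psi_1)-H_1(p)+H_1'(p)\psi_1=O(p^{-\mu}).
\end{gather*}
The last estimate uses $|H_1''(p)|\lesssim p^{m+\nu-2}$. Thus
\[
\mathcal E=-\psi_{11}-H_1'(p)\psi_1+\eps H_2(p-\psi_1)z^{-1-\eps}+o(1).
\]
Where $p\geq L/4$, the first two terms are bounded and the third is at least $cz^\eps$. Where $p<L/4$, the third term is nonnegative. There the first two equal, with periodic functions evaluated at $p^\nu$,
\[
g_\pm'F_\pm\mp H_1'g_\pm=\frac\nu{q_\pm}\big(k_\pm'\mp k_\pm q_\pm\cos\big)+O(p^{-\nu})=\frac{\nu k_\pm}{q_\pm}+O(p^{-\nu}).
\]
So we can fix $p_0,z_0$ such that $\mathcal E\geq c>0$ on $\Omega$.

On $\p\Omega$ we have
\[
\phi\geq\min\Big(z_0^{-\eps},\ \min_\pm\int_{p_0}^{2p_0}\frac{g_\pm}{F_\pm}\Big)>0.
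\]
Choose $c_0\in(0,c]$ with $c_0T\leq\inf_{\p\Omega}\phi$, and put $W:=c_0t-\phi$. Then $U+W$ is a subsolution in $\Omega$, and $W\leq0$ on the parabolic boundary of $[0,T]\times\Omega$. Extend $W^+$ by zero outside $\Omega$. At $x_1=0$ we have $W=c_0t-z^{-\eps}$. So $W^+(t,\cdot)\not\equiv0$ for every $t>0$.

\emph{Step 3: a second solution.} Choose $n_j\geq j$ larger than $|\nabla U|$ on $B_j$ and than $|\nabla(U+W)|$ on $B_j\cap\Omega$. Let $u_j$ be the strong solution in $(0,T]\times B_j$ of the equation with Hamiltonian $H\circ\pi_{n_j}$ and boundary values $U+W^+$. On $B_j$ the coefficients are bounded and this Hamiltonian is Lipschitz. The comparison principle for strong solutions \cite[Chapter VII]{Lie96} gives
\begin{equation}\label{sand}
U+W^+\leq u_j\leq U+c_0t.
\end{equation}
By the $W^{1,2}_q$ estimates and uniqueness, $u_j$ is the locally uniform limit of the solutions of the same problem with coefficients $(b_n,f_n)$. Hence it is an approximate solution.

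Proposition \ref{prop:grad}(i) now bounds $\nabla u_j$ on $[s,T]\times B_{j/4}$ by a polynomial independent of $j$. By interior $W^{1,2}_q$ estimates a subsequence converges, together with its gradient, to a strong solution $u$ of \eqref{eq:main}. This solution satisfies \eqref{sand}. So $u(0)=U$, $|u|\lesssim\jap x^\delta$ and $u\neq U$. It is paracontrolled by Section \ref{sec:stat}.
\end{proof}

\subsection{Growth created by oscillations}

\begin{proposition}\label{prop:hom}
Let $d\geq2$ and $H=0$. Suppose that $\sigma>\delta$, or that $\sigma>1$ and $\delta>0$. There are $(b,f)\in\mB^\alpha_T(\rho_\kappa)$ and a continuous $u_0$ with $|u_0|\lesssim\jap x^\delta$ for which no paracontrolled solution satisfies $|u|\lesssim\jap x^\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the coefficients.} Fix $\sigma'\in(0,\sigma)$, $\eps>0$ and a large integer $n_0$. Let $R_k$ increase very fast, and put $\lambda_k:=R_k^{\sigma'}$, so that $\lambda_{k+1}\geq n_0^2\lambda_k$. Take smooth cutoffs $\phi_k$ equal to $1$ on $[R_k,R_k^{1+\eps}]$, supported within distance $1$ of this interval, and bounded in $C^2$. Their supports are disjoint. Put
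\[
\beta:=-\sum_k\lambda_k\phi_k(x_2)\sin(\lambda_kx_1),\qquad g:=\sum_k\lambda_k\phi_k(x_2)\cos(n_0\lambda_kx_1).
\]
By Lemma \ref{lem:stat}(i), $\beta,g\in\bC^{-\alpha'}(\rho_\kappa)$ for any $\alpha'<\alpha$ with $\sigma'(1-\alpha')\leq\kappa$.

Replace each $\phi_k$ by a smoothing with spectrum in $[-\lambda_k,\lambda_k]$ and uniform error $O(\lambda_k^{-2})$. This changes $\beta$ and $g$ by bounded functions. The modified functions have frequencies of modulus in $\bigcup_k[\lambda_k,2\lambda_k]$ and in $\bigcup_k[n_0\lambda_k,2n_0\lambda_k]$ respectively. For large $n_0$ their mixed resonant products therefore vanish, also after mollification. Resonant products that involve the bounded errors are classical. Together with Lemma \ref{lem:stat}(ii), this shows that both $(\beta e_1,g)$ and $(\beta e_1+ge_2,0)$ belong to $\mB^\alpha_T(\rho_\kappa)$.

\emph{Step 2: averaging.} Fix $k$ and write $R=R_k$, $\lambda=\lambda_k$. Inside the strip $R<x_2<R^{1+\eps}$ the coefficients are periodic functions of $x_1$. Let $X$ be the diffusion with generator $\Delta+b\cdot\nabla$ for these periodic coefficients, started at $X_0=2Re_2$.

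The function $\int_0^{x_1}e^{-\cos\lambda y}dy$ is harmonic for $X^1$, and its derivative lies in $[e^{-1},e]$. So all moments of $\sup_{t\leq T}|X^1_t|$ are bounded in $k$. Let
\[
c:=\int_0^{2\pi}\cos(n_0y)e^{\cos y}dy\Big/\int_0^{2\pi}e^{\cos y}dy.
\]
Expanding $e^{\cos y}$ in a power series shows that $c>0$. The equation $w''-w'\sin y=c-\cos(n_0y)$ has a periodic solution. It\^o's formula for $\lambda^{-1}w(\lambda X^1_t)$ gives
\begin{equation}\label{ave}
\int_0^t\lambda\cos(n_0\lambda X_s^1)\,ds=c\lambda t+\Xi_t,
\end{equation}
where all moments of $\sup_{t\leq T}|\Xi_t|$ are bounded in $k$.

Suppose that $u$ is a solution with $|u|\lesssim\jap x^\delta$. It is classical for $t>0$. Let $\tau$ be the minimum of $t$ and the exit time from the strip. Then
\[
u(t,X_0)=\mathbb E\Big[u(t-\tau,X_\tau)+\int_0^\tau f(X_s)\,ds\Big].
\]

\emph{Step 3: the case $\sigma>\delta$.} Take $\sigma'>\delta$, $(b,f)=(\beta e_1,g)$, $u_0=0$ and $t=T$. Then $X^2$ is a Brownian motion, so $\mathbb E\tau\to T$ as $k\to\infty$. By \eqref{ave}, for large $k$,
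\[
u(T,X_0)\geq\tfrac12cTR^{\sigma'}-CR^\delta.
\]
This contradicts $|u(T,X_0)|\lesssim R^\delta$.

\emph{Step 4: the case $\sigma>1$, $\delta>0$.} Take $\sigma'>1+\eps$, $(b,f)=(\beta e_1+ge_2,0)$, $u_0=|x_2|^\delta$ and $t=R^{1+\eps}/(2c\lambda)$. Then $t\leq T$ for large $k$. By \eqref{ave}, outside an event whose probability decays faster than any power of $R$, we have $\tau=t$ and $X^2_t\geq\frac12R^{1+\eps}$. Hence $u(t,X_0)\gtrsim R^{(1+\eps)\delta}$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
If $\kappa>(1-\alpha)\delta$, use Proposition \ref{prop:hom}. Otherwise the second inequality in \eqref{C1} fails. If $\delta>0$, use Proposition \ref{prop:non}. If $\delta=0$, then $\kappa=0$ and $m>1+\frac1\alpha$, so part (iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
If $\sigma>\min(\delta,1)$, use Proposition \ref{prop:hom}. If $\delta\geq m'$, we use a classical example. Take $H(Q)=|Q|^m$, $b=0$, $f=0$ and $u_0=A|x|^{m'}$ with $AT^{m'}>T$. For every $q\in\R^d$, a solution satisfies $\sL u\geq q\cdot\nabla u-|q|^{m'}$. If it has polynomial growth, comparison and Jensen's inequality give
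\[
u(T,0)\geq(P_Tu_0)(Tq)-T|q|^{m'}\geq(AT^{m'}-T)|q|^{m'}.
\]
This is impossible as $|q|\to\infty$.
\end{proof}

\section{Application to the KPZ equation}\label{sec:kpz}

Consider $\sL h=(\p_xh)^2-\infty+\xi$ on the real line, where $\xi$ is space-time white noise. In \cite[Section 6]{ZZZ} the solution is defined as $h=\mathbf Y+\tilde h$. Here $\mathbf Y$ is an explicit sum of three stochastic terms, and $\mathbf Y(0)$ is a two-sided Brownian motion with drift. The remainder $\tilde h$ is a paracontrolled solution of \eqref{eq:main} with $d=1$ and $H(Q)=Q^2$.

The proof of \cite[Theorem 6.3]{ZZZ} shows that the corresponding pair $(b,f)$ belongs almost surely to $\mB^\alpha_T(\rho_\kappa)$, for $\alpha$ slightly larger than $\frac12$ and every $\kappa>0$. Since $H$ is convex, Theorem \ref{thm:2} gives the following.

\begin{corollary}
Almost surely, for every $\delta\in[1,2)$ and every continuous $h_0$ with $|h_0|\lesssim\jap x^\delta$, the KPZ equation on $[0,T]\times\R$ has a unique paracontrolled solution $h=\mathbf Y+\tilde h$ with $h(0)=h_0$ and $|\tilde h|\lesssim\jap x^\delta$.
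\end{corollary}

In \cite[Theorem 1.2]{ZZZ}, the difference $h_0-\mathbf Y(0)$ must have more than $\frac32$ derivatives and slow growth. General initial values for this particular equation can also be reached through the Cole--Hopf transform, which is the tool used in \cite{PR19}. The argument above does not use that transform.

\end{document}
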